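\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Extreme points of a modular hyperbola]{The extreme points of a modular hyperbola\\ for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convex hull of the graph of inversion modulo $n$. For almost all $n$ we prove the conjecture of Ford, Khan, Shparlinski and Yankov on the maximal difference between a residue and its inverse, and show that the number of vertices of the hull has order $\log n\,(\log\log n)^{1.891\ldots}$. The average number of vertices exceeds this by at least a fixed power of $\log n$.
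\end{abstract}

\maketitle

\section{Introduction}\label{S1}

For an integer $n\ge 3$ mark in the square $[0,n]^2$ the $\varphi(n)$ points of the \emph{modular hyperbola}
\[
G_n=\{(a,b)\in\Z^2:\ 1\le a,b\le n-1,\ ab\equiv 1 \!\!\pmod n\}.
\]
These points become uniformly distributed in the square as $n\to\infty$, but those closest to the corners retain a good deal of arithmetic. Two quantities describe them: the \emph{maximal difference} $M(n)=\max\{b-a:(a,b)\in G_n\}$, and the number $v(n)$ of vertices of the convex hull of $G_n$. We will find the order of magnitude of $n-M(n)$ and of $v(n)$ for almost all $n$, that is, outside a set of density zero. Two constants appear:
\[
\delta=1-\frac{1+\log\log 2}{\log 2}=0.0860\ldots,\qquad
\kappa=-\frac{\log 2}{\log\log 2}=1.8911\ldots
\]

The bound $n-M(n)\le n^{3/4+o(1)}$ holds for all $n$ \cite{KhS}. Ford, Khan, Shparlinski and Yankov \cite[Theorem 3.1]{FKSY} proved that, whenever $g(n)\to\infty$,
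\begin{equation}\label{1.1}
n-M(n)\ge g(n)^{-1}\,n^{1/2}(\log n)^{\delta/2}(\log\log n)^{3/4}\quad\text{for almost all } n,
\end{equation}
and they conjectured a matching upper bound \cite[Conjecture 4.1]{FKSY}. A weak form of the conjecture, $n-M(n)\le n^{1/2+o(1)}$ for almost all $n$, was obtained in \cite{FKS}.

The study of $v(n)$ began in \cite{KSY}, where it is shown that $2(\tau(n-1)-1)\le v(n)\le n^{3/4+o(1)}$. Improved upper and lower bounds followed in \cite{FKS}. The best upper bounds known to us are those of Konyagin and Shparlinski \cite{KoS}, namely $n^{1/2+o(1)}$ for all $n$ and $n^{5/12+o(1)}$ for almost all $n$. Comparison with random points in a square suggests that both $v(n)$ and its average $V(n)=\frac1{n-1}\sum_{j\le n}v(j)$ should be close to $\frac83\log n$. The computations in \cite{KSY} show a regular deviation from this prediction. These and related questions are surveyed in \cite{Sh}.

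The points near a corner come from factorizations of $kn-1$ with $k$ small, and the first difficulty is to show that different values of $k$ behave independently. The relevant divisors are as large as $\sqrt n$, so a pair of them is just out of reach of a direct count. Moreover, they occur in clusters, which inflate second moments. We shall deal with the first point by means of Kloosterman fractions. For the second we count, instead of divisors, those $k$ for which the smooth part of $kn-1$ lies in a set constructed in advance. The main results are as follows.

\begin{theorem}\label{T1}
If $g(n)\to\infty$, then for almost all $n$
\[
n-M(n)\le g(n)\,n^{1/2}(\log n)^{\delta/2}(\log\log n)^{3/4}.
\]
\end{theorem}

\begin{theorem}\label{T2}
If $g(n)\to\infty$, then for almost all $n$
\[
g(n)^{-1}\log n\,(\log\log n)^{\kappa}\le v(n)\le g(n)\log n\,(\log\log n)^{\kappa}.
\]
Moreover, for every $\eps>0$ and almost all $n$, each vertex $(a,b)$ with $a\le b$ satisfies $a(n-b)\le n(\log n)^{\delta+\eps}$.
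\end{theorem}

\begin{theorem}\label{T3}
As $N\to\infty$, $\ V(N)\gg(\log N)^{1+\delta}(\log\log N)^{3/2}$.
\end{theorem}

Theorem \ref{T1} is the conjecture from \cite{FKSY}, and it is sharp by \eqref{1.1}. Theorems \ref{T2} and \ref{T3} show that the random model predicts the wrong order of magnitude, both typically and on average. The last assertion of Theorem \ref{T2} confirms, for almost all $n$, the suggestion in \cite[Section 4.2]{KSY} that the vertices lie on a polylogarithmic number of ordinary hyperbolas.

The two deep results that we use are Ford's theorem on divisors in short intervals \cite{Fo} and the bilinear estimate of Duke, Friedlander and Iwaniec \cite{DFI}. The device of enlarging a set of divisors by adjoining one prime at a time, used in Section \ref{S4}, goes back to Maier and Tenenbaum \cite{MT}.

We expect Theorem \ref{T3} to give the true order of $V(N)$, but we have no comparable upper bound, since it would require much better control of the exceptional $n$. The analogues of Theorems \ref{T1} and \ref{T2} for prime moduli are also beyond the present method.

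\section{Translating the problem to the divisors of $kn-1$}\label{S2}

As in \cite{FKSY,KSY} we apply the reflection $(a,b)\mapsto(a,n-b)$. Consider all solutions of $xy\equiv-1\pmod n$ in positive integers, and call $k=(xy+1)/n$ the \emph{level} of $(x,y)$. Let $\Pi_n$ be the convex hull of the quadrants $(x,y)+[0,\infty)^2$ attached to the solutions, and let $v^*(n)$ be its number of vertices.

Reduction modulo $n$ does not increase the coordinates of a solution. Hence the vertices of $\Pi_n$ lie in $[1,n-1]^2$, and in particular have level $k\le x$. They are the vertices of the reflected hull on the arc from $(1,n-1)$ to $(n-1,1)$ which faces the origin. The symmetry $(x,y)\mapsto(n-x,n-y)$ accounts for the other arc, so
\begin{equation}\label{2.1}
v(n)=2v^*(n)-2,\qquad n-M(n)=\min\{x+y:\ xy\equiv-1\!\!\pmod n\}.
\end{equation}
Since $\Pi_n$ is symmetric about the diagonal, at least half of its vertices have $x\le y$.

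\begin{lemma}\label{L1}
Let $xy=kn-1$.

{\rm (i)} If there is a solution with $x'\le x$ and $y'<y$, then $(x,y)$ is not a vertex of $\Pi_n$.

{\rm (ii)} If $(x,y)$ is not a vertex of $\Pi_n$, then for some $k'<k$ the number $k'n-1$ has a divisor $x'$ with $xk'/(4k)\le x'\le 2x$.
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), the point $(x,y)$ cannot be the unique minimizer of a linear form on $\Pi_n$. So another solution, of level $k'$ say, satisfies $x'/x+y'/y\le2$. Then $x'y'<xy$, which means $k'<k$. Also $x'<2x$, and $y'<2y$ gives $x'>\frac{x(k'n-1)}{2(kn-1)}\ge \frac{xk'}{4k}$.
\end{proof}

From now on $N$ is large. Put $K(T)=T^\delta(\log T)^{3/2}$ and
\begin{gather*}
L=\log\log N,\qquad K=K(\log N),\qquad Z=L^\kappa\log N,\\
T_*=\fl{\tfrac12\log N+L},\qquad S=\lceil5\log L\rceil .
\end{gather*}
Fix a smooth $W\ge0$ with integral $1$, supported in $[\frac12,3]$ and positive on $[1,2]$. We write $\PP_N$ and $\E_N$ for probability and expectation when $n$ is chosen with weight proportional to $W(n/N)$. An estimate holds for almost all $n$ with an arbitrary factor $g(n)\to\infty$ provided that, for each $\eps>0$ and all large $N$, it holds with a constant factor $C(\eps)$ outside an event of $\PP_N$-probability $O(\eps)$.

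The next statement is proved in Sections \ref{S3} and \ref{S4}.

\begin{theorem}\label{T4}
There are absolute constants $B,s_0$ with the following property. Let $N$ be large, and let $T,s$ be integers with $L/20\le T\le T_*$ and $s_0\le s\le S$. With $\PP_N$-probability $1-O(e^{-s/2})$ there is $k\le\exp(2s^B)K(T)$ such that $kn-1$ has a divisor in $[e^{t-s^B},e^t]$ for $t=T$, and for all but at most $2^{-2^s}T$ of the integers $t\in[T/2,T]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $s\ge s_0$ and take $T=\fl{\frac12\log(NK)}$. With probability $1-O(e^{-s/2})$ we have $kn-1=xy$ with $k\le\exp(2s^B)K$ and $e^{T-s^B}\le x\le e^T$. Then $y\le3kN/x\le9\exp(3s^B)\sqrt{NK}$, and \eqref{2.1} gives
\begin{equation}\label{2.2}
n-M(n)\le\exp(4s^B)\sqrt{NK}.
\end{equation}
Since $s$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\section{Some sieve estimates for two linear forms}\label{S3}

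The symbols $\PP$ and $\E$ without subscript refer to a Haar distributed profinite integer, denoted by $n$ or $m$. Thus $\PP$ assigns to a set defined by congruences its natural density, and conditions at different primes are independent. Conditionally on $f\mid m$, the quotient $m/f$ is again Haar distributed. The letter $p$ always denotes a prime.

The following lemma is proved in the Appendix. It also fixes the constant $\eta$.

\begin{lemma}\label{L2}
There is an absolute constant $\eta\in(0,\frac1{100})$ such that, with $Q=N^{1/2+\eta}$,
\[
\sum_{q,q'\le Q}\alpha_q\beta_{q'}\,(\PP_N-\PP)\big(n\equiv b\ (\mathrm{mod}\ f),\ q\mid kn-1,\ q'\mid k'n-1\big)\ll N^{-20\eta}
\]
uniformly for distinct positive integers $k,k'\le\log N$, for $f\le N^{3\eta}$, $b\in\Z$ and $|\alpha_q|,|\beta_{q'}|\le1$.
\end{lemma}

\begin{lemma}[Fundamental Lemma 6.3 of \cite{IK}, in dimension two]\label{L3}
For $y\ge2$ there are weights $|\lambda^\pm_d|\le1$, supported on squarefree $d\le y$, such that $\sum_{d\mid a}\lambda_d^-\le\one_{a=1}\le\sum_{d\mid a}\lambda_d^+$ for squarefree $a$, and
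\[
\sum_d\lambda_d^\pm\prod_{p\mid d}\gamma_p=\big(1+O(e^{-u})\big)\prod_p(1-\gamma_p)
\]
whenever $u\ge2$, $0\le\gamma_p\le2/p$, and $\gamma_p=0$ for $p=2$ and for $p>y^{1/u}$.
\end{lemma}

For $q\le Q$ and a set $\cP$ of primes not exceeding $N^{\eta/2}$, define the \emph{cylinder}
\[
\cC(q,\cP)=\{m:\ q\mid m,\ \text{and } p\nmid m\text{ for all }p\in\cP\text{ with }p\nmid q\}.
\]
Its probability is $q^{-1}\prod_{p\in\cP,\,p\nmid q}(1-1/p)$. A function is \emph{admissible} if it is given in the form
\[
F=\sum_{q,\cP}\alpha(q,\cP)\one_{\cC(q,\cP)},\qquad \alpha\ge0,\qquad \sum_\cP\alpha(q,\cP)\le N^\eta\ \text{ for each }q.
\]
Put $\psi_w(a)=\prod_{p\mid a,\,p>w}(1-1/p)^{-2}$ and $\psi=\psi_1$. To the representation above we attach the number
\[
\|F\|=\sum_{q,\cP}\alpha(q,\cP)\,\psi(q)\,\PP(\cC(q,\cP)).
\]

\begin{lemma}\label{L4}
Let $u\ge2$, and let $F,G$ be admissible, with all their sets $\cP$ contained in $[2,N^{\eta/u}]$. For distinct $k,k'\le\log N$,
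\[
\E_N\big[F(kn-1)G(k'n-1)\big]=\big(1+O(e^{-u})\big)\E\big[F(kn-1)G(k'n-1)\big]+O(N^{-\eta}).
\]
\end{lemma}

\begin{proof}
Let $D=kk'|k-k'|$, an even number, and fix the class $b$ of $n$ modulo $D$. Consider a cylinder $\cC(q,\cP)$ of $F$ and a cylinder $\cC(q',\cP')$ of $G$. The conditions ``$p\nmid kn-1$'' with $p\mid D$ are decided by $b$, so they only restrict $(q,\cP)$. The same holds for $(q',\cP')$.

A prime $p\nmid D$ cannot divide both $kn-1$ and $k'n-1$. For such $p$ let $B_p$ be the union of the disjoint events
\[
\{p\in\cP,\ p\nmid q,\ p\mid kn-1\},\qquad \{p\in\cP',\ p\nmid q',\ p\mid k'n-1\}.
\]
Under $\PP$, conditioned on $n\equiv b$, $q\mid kn-1$ and $q'\mid k'n-1$, the $B_p$ are independent and have probabilities $\gamma_p\le2/p$. Apply Lemma \ref{L3} with $y=N^\eta$. The indicator that no $B_p$ occurs lies between the two sums
\[
\sum_{d_1,d_2}\lambda^\pm_{d_1d_2}\one_{d_1\mid kn-1}\one_{d_2\mid k'n-1},
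\]
where $d_1$ is composed of primes of $\cP$ not dividing $qD$, and $d_2$ of primes of $\cP'$ not dividing $q'D$. Under $\PP$ both sums give the correct value up to a factor $1+O(e^{-u})$.

It remains to replace $\PP$ by $\PP_N$ in these sums. For fixed $b,d_1,d_2$ the restrictions on $(q,\cP)$ and on $(q',\cP')$ are separate. So Lemma \ref{L2} applies with $f=Dd_1d_2$ and coefficients of size at most $N^\eta$. There are $N^{\eta+o(1)}$ triples $(b,d_1,d_2)$, and the total error is $O(N^{-16\eta})$.
\end{proof}

Next we estimate the main term. Consider cylinders $\cC=\cC(q,\cP)$ and $\cC'=\cC(q',\cP')$ which involve only primes exceeding $w\ge1$. Let $g=(q,q')$ and $k\ne k'$. The event $\{kn-1\in\cC,\ k'n-1\in\cC'\}$ is empty unless $g\mid k-k'$, and in that case its probability is at most
\begin{equation}\label{3.1}
g\,\PP(\cC)\PP(\cC')\,\psi_w(q)\psi_w(q')\,\Psi,\qquad \Psi=\psi_w(k)\psi_w(k')\psi_w\big(|k-k'|/g\big).
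\end{equation}
This is checked one prime at a time. If $p\nmid qq'kk'(k-k')$, use $1-2/p\le(1-1/p)^2$. Otherwise the local probability is at most $p^{-\max(\nu,\nu')}$, where $p^\nu\,\|\,q$ and $p^{\nu'}\|\,q'$.

We also need the bound
\begin{equation}\label{3.2}
\sum_{\substack{k,k'\le H,\ k\ne k'\\ g\mid k-k'}}\Psi^2\le\big(1+O(1/w)\big)\frac{H^2}{g}.
\end{equation}
To see it, note that each value of $k$ or $k'$ occurs in at most $H/g$ pairs, and each value of $l=|k-k'|/g\le H/g$ in at most $2H$ pairs. Now use $3\Psi^2\le\psi_w(k)^6+\psi_w(k')^6+\psi_w(l)^6$ and the elementary estimate $\sum_{l\le X}(\psi_w(l)^6-1)\ll X/w$.

\begin{lemma}\label{L5}
If $F,G$ are admissible and $1\le H'\le H\le\log N$, then
\[
\sum_{\substack{k\le H,\ k'\le H'\\ k\ne k'}}\E_N\big[F(kn-1)G(k'n-1)\big]\ll H^{3/2}H'^{1/2}\|F\|\,\|G\|+N^{-\eta/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L4} with $u=2$, and then \eqref{3.1} with $w=1$. At most $HH'/g$ pairs satisfy $g\mid k-k'$. By \eqref{3.2} and the Cauchy--Schwarz inequality, the sum of $\Psi$ over them is $O(H^{3/2}H'^{1/2}/g)$.
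\end{proof}

Given $s$ and $z$, let $r(m)$ be the product of the primes in $(e^s,z]$ which divide $m$. The set $\{r(m)=d\}$ is a cylinder when $d\le Q$ and $z\le N^{\eta/2}$.

\begin{lemma}\label{L6}
Let $s\ge2$ and $z\le N^{\eta/s}$. Let $\cD$ be a set of values $d\le Q$ of $r$, each with $\sum_{p\mid d}1/p\le e^{-s/2}$, and put $P=\PP(r(m)\in\cD)$. If $H\le\log N$ and $HP\ge e^s$, then
\[
\PP_N\big(r(kn-1)\notin\cD\text{ for all }k\le H\big)\ll e^{-s/2}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of $k\le H$ with $r(kn-1)\in\cD$. Note that $e^s\le H\le\log N$, so the additive errors in Lemma \ref{L4} are negligible.

If $(k,d)=1$, then $\PP(r(kn-1)=d)\ge\PP(r(m)=d)$. For $d\in\cD$ there are at least $(1-O(e^{-s/2}))H$ such $k\le H$. Lemma \ref{L4} with $G=1$ and $u=s$ therefore gives
\[
\E_NX\ge\big(1-O(e^{-s/2})\big)HP.
\]
With $w=e^s$ we have $\psi_w(d)=1+O(e^{-s/2})$ on $\cD$. Lemma \ref{L4}, \eqref{3.1} and \eqref{3.2} then give
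\[
\E_N[X(X-1)]\le\big(1+O(e^{-s/2})\big)(HP)^2.
\]
Finally $\PP_N(X>0)\ge(\E_NX)^2/(\E_NX+\E_N[X(X-1)])$, and the right side is increasing in $\E_NX$.
\end{proof}

\section{Constructing integers whose divisors leave few gaps}\label{S4}

For an integer $\Delta$ put
\[
A_\Delta(m)=\{\fl{\log x}:\ x\mid m,\ x<e^\Delta\},\qquad \ell_\Delta(m)=\#A_\Delta(m).
\]
This is a discrete form of the function $L(a)$ of \cite{Fo}. Ford's theorem \cite{Fo} states that, for large $y$, the density of the integers with a divisor in $(y,2y]$ is $\asymp1/K(\log y)$. Summing over the possible elements of $A_\Delta$ we get
\begin{equation}\label{4.1}
\E\ell_\Delta\asymp\Delta/K(\Delta)\qquad(\Delta\ge3).
\end{equation}
Every divisor of $fm$ is a divisor of $f$ times a divisor of $m$. Hence
\begin{equation}\label{4.2}
\ell_\Delta(fm)\le2\tau(f)\ell_\Delta(m),\qquad \E\big[\ell_\Delta\one_{f\mid m}\big]\le\frac{2\tau(f)}f\,\E\ell_\Delta .
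\end{equation}

We first show that \eqref{4.1} is due to integers for which $A_\Delta$ has positive density.

\begin{lemma}\label{L7}
There is an absolute integer $C\ge1$ with the following property. Let $s\ge3$, let $\Delta>s$ be large, and let $r_1(m)$ be the product of the primes in $(e^s,e^\Delta)$ dividing $m$. With probability $\gg1/K(\Delta)$, the number $a=r_1(m)$ satisfies
\begin{equation}\label{4.3}
\log a\le C\Delta,\qquad\sum_{p\mid a}\frac1p\le Ce^{-s},\qquad\ell_\Delta(a)\ge s^{-C}\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_\Delta(m)$ and $\ell=\#A$. Let $R\ge2$ be an integer, and let $\cE$ be the set of integers $f<e^{R\Delta}$ with no prime factor below $e^\Delta$. The events $f\mid m$, $f\in\cE$, are jointly independent of $A$.

We have $\sum_{f\in\cE}1/f\asymp R$. The upper bound is Mertens' estimate, and the lower bound follows from
\[
\sum_{j<e^{R\Delta}}\frac1j\le\prod_{p<e^\Delta}\Big(1-\frac1p\Big)^{-1}\sum_{f\in\cE}\frac1f.
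\]
Furthermore, for every integer $h$,
\begin{equation}\label{4.4}
\sum_{\substack{f,f'\in\cE,\ f\ne f'\\ \fl{\log f}-\fl{\log f'}=h}}\frac1{[f,f']}\ll\frac{R^2}\Delta .
\end{equation}
Indeed, write $f=f_0f_1$ and $f'=f_0f_2$ with $(f_1,f_2)=1$. By symmetry assume $f_1>1$, so that $f_1\ge e^\Delta$. For given $f_0$ and $f_2$, the number $f_1$ lies in an interval of the form $[X,eX)$. The upper bound sieve then gives $\sum1/f_1\ll1/\Delta$, and summing over $f_0,f_2\in\cE$ proves \eqref{4.4}.

Consider the union of the sets $A+\fl{\log f}$ over $f\in\cE$ with $f\mid m$. If $t$ is in this union, then $t$ or $t+1$ is in $A_{(R+1)\Delta}(m)$. Bonferroni's inequality and \eqref{4.4} give, with absolute constants $c_1,c_2>0$,
\[
2\,\E\big[\ell_{(R+1)\Delta}\mid A\big]\ge c_1R\ell-c_2R^2\ell^2/\Delta .
\]
Put $\beta=c_1/(2c_2R)$. When $\ell\le\beta\Delta$ the right side is at least $c_1R\ell/2$. By \eqref{4.1},
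\[
\E\big[\ell\,\one_{\ell\le\beta\Delta}\big]\ll R^{-1}\E\ell_{(R+1)\Delta}\ll R^{-\delta}\,\E\ell .
\]
We fix $R$ so large that the left side is at most $\frac12\E\ell$.

Now let $ab$ be the part of $m$ composed of primes below $e^\Delta$, where $a=r_1(m)$. Then $\Omega(b)$ counts the prime powers $p^\nu\mid m$ with $p<e^\Delta$ for which $p\le e^s$ or $\nu\ge2$. From \eqref{4.2} we obtain
\[
\E[\ell\log a]\ll\Delta\,\E\ell,\qquad\E\Big[\ell\sum_{p\mid a}\frac1p\Big]\ll e^{-s}\,\E\ell,\qquad\E[\ell\,\Omega(b)]\ll(\log s)\,\E\ell .
\]
Apply Markov's inequality to the measure $\ell\,d\PP$. We find an event $\mathcal G$ with $\E[\ell\one_{\mathcal G}]\ge\frac14\E\ell$ on which
\[
\ell>\beta\Delta,\qquad \log a\ll\Delta,\qquad \sum_{p\mid a}1/p\ll e^{-s},\qquad \Omega(b)\ll\log s.
\]
Since $\ell\le\Delta$, we have $\PP(\mathcal G)\gg1/K(\Delta)$. On $\mathcal G$, \eqref{4.2} gives $\ell_\Delta(a)\ge\ell/2^{\Omega(b)+1}\ge s^{-C}\Delta$ for a suitable $C$.
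\end{proof}

Adjoining $s^{O(1)}$ further primes now fills almost all the gaps. Put $B=C+6$.

\begin{lemma}\label{L8}
Let $T$ and $s$ be sufficiently large integers with $s\le6\log T$. There are $z\le e^{T/s^2}$ and a set $\cD=\cD(T,s)$ of values of the corresponding function $r$ such that:

{\rm (i)} $\exp(-s^B)\le K(T)\,\PP(r(m)\in\cD)\le2\exp(-s^B)$;

{\rm (ii)} each $d\in\cD$ satisfies $\log d\le(1+1/s)T$ and $\sum_{p\mid d}1/p\le e^{-s/2}$;

{\rm (iii)} for each $d\in\cD$, the set $U(d)$ of integers $t\in[T/2,T]$ such that $d$ has no divisor in $[e^{t-s^B},e^t]$ has at most $2^{-2^s}T$ elements, and $T\notin U(d)$.
\end{lemma}

\begin{proof}
Set
\[
J_1=s^{C+5},\quad J_2=s^{C+2},\quad J=J_1+J_2+s,\quad\Delta=\lceil T/J_1\rceil,\quad z=e^{4\Delta}.
\]
Then $J\le(\log T)^{O(1)}$, $\Delta\ge\sqrt T$ and $z\le e^{T/s^2}$. Fix a value $a$ of $r_1$ satisfying \eqref{4.3}. Choose integers $\xi_1,\dots,\xi_J$ independently and uniformly in $[\Delta,4\Delta)$, and define
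\[
X_0=A_\Delta(a),\qquad X_j=X_{j-1}\cup(X_{j-1}+\xi_j).
\]
We expose the $\xi_j$ in three stages.

(I) With probability at least $(3J_1)^{-J_1}$ we have $\xi_j\le\Delta+\Delta/J_1$ for all $j\le J_1$. Assume this. The partial sums of these $\xi_j$ start at $0$, have gaps at most $2\Delta$, and end in $[T,(J_1+1)\Delta]$. The set $X_{J_1}$ contains the translate of $X_0$ by each partial sum. Hence, for each integer $t\in[4\Delta,T]$, the interval $(t-4\Delta,t-\Delta]$ contains one of these translates. So $t\in X_{J_1}+\xi_j$ with probability at least $s^{-C}/3$, independently for each $j>J_1$.

(II) After $J_2$ more steps, each such $t$ is missed with probability at most $e^{-s^2/3}$. Let $U_0$ be the set of integers in $[4\Delta,T]$ outside $X_{J_1+J_2}$. Since $T\le J_1\Delta$ and $s$ is large, with probability at least $\frac12$ we have $\#U_0\le\Delta/2$ and $T-J-1\notin U_0$.

(III) For $1\le j\le s$ let $U_j$ be the set of integers in $[4(j+1)\Delta,T]$ outside $X_{J_1+J_2+j}$. Then
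\[
U_j\subseteq U_{j-1}\cap(U_{j-1}+\xi_{J_1+J_2+j}).
\]
The conditional expectation of $\#U_j$ is thus at most $(\#U_{j-1})^2/(3\Delta)$. So $\#U_j/\Delta\le(\#U_{j-1}/\Delta)^2$ with conditional probability at least $\frac12$. If this happens for every $j$, then $\#U_s\le2^{-2^s}\Delta$.

Call $(\xi_j)$ \emph{good} if all three stages succeed. The proportion of good sequences is at least $(3J_1)^{-J_1}2^{-s-1}$. Let $\cD$ consist of all numbers $d=ap_1\cdots p_J$, where $a$ satisfies \eqref{4.3}, the primes $p_j$ are distinct, and $(\fl{\log p_j})_j$ is good for $a$.

If $t'\in X_J$, then $d$ has a divisor in $[e^{t'},e^{t'+J+1}]$. For $t\in[T/2,T]$ the number $t'=t-J-1$ lies in $[4(s+1)\Delta,T]$, and $J+1\le s^B$. This proves (iii). Part (ii) follows from
\[
\log d\le\big(C+J_1+1+4J_2+4s\big)\Delta+J,\qquad\sum_{p\mid d}\frac1p\le Ce^{-s}+Je^{-\Delta}.
\]

By Mertens' estimate, $\PP(r(m)=d)\gg\PP(r_1(m)=a)/(p_1\cdots p_J)$. For $\xi\in[\Delta,4\Delta)$ the sum of $1/p$ over $\fl{\log p}=\xi$ is $\gg1/\Delta$, even after $J$ primes have been omitted. Each $d$ arises from at most $J!$ tuples $(a,p_1,\dots,p_J)$. With an absolute $c>0$, Lemma \ref{L7} now gives
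\[
\PP(r(m)\in\cD)\ge\frac{c^J(3J_1)^{-J_1}2^{-s-1}}{J!\,K(\Delta)}\ge\frac{\exp(-s^B)}{K(T)}.
\]
A single $d$ has probability at most $e^{-\Delta}\le\exp(-s^B)/K(T)$. So we can discard elements of $\cD$ until the upper bound in (i) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $s_0\ge1/\eta$ large. In the range of the theorem we have $s\le6\log T$, so Lemma \ref{L8} applies. It gives $z\le N^{\eta/s}$, and $d\le Q$ for all $d\in\cD(T,s)$. The number $H=\exp(2s^B)K(T)$ is at most $\log N$, and $H\,\PP(r(m)\in\cD)\ge e^s$. By Lemma \ref{L6},
\begin{equation}\label{4.5}
\PP_N\big(r(kn-1)\in\cD(T,s)\text{ for some }k\le\exp(2s^B)K(T)\big)=1-O(e^{-s/2}).
\end{equation}
The theorem follows from Lemma \ref{L8}(iii).
\end{proof}

\section{Majorants for the divisors in a short interval}\label{S5}

Put $\theta=1/\kappa=0.5287\ldots$ and $\rho=2^\theta=1/\log2$. Then $\theta-\delta=\rho-1$, and so
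\begin{equation}\label{5.1}
\frac{(\log N)^{\rho-1}}{\sqrt L}=\frac{Z^\theta}K .
\end{equation}

We shall split integers as in Erd\H os \cite{Er}. For $i\ge-1$ let $z_i=N^{\eta/2^{i+2}}$, and let $\cP_i$ be the set of primes up to $z_i$. Below, $i$ runs over the $O(L)$ integers $i\ge0$ with $z_{i-1}\ge2$. Every positive integer $y$ has a divisor $b\le z_{-1}$ such that, for some $i$,
\begin{equation}\label{5.2}
\begin{gathered}
\text{all prime factors of $b$ lie in $\cP_{i-1}$, \ no prime factor of $y/b$ lies in $\cP_i$,}\\
\text{and $b>z_0$ unless $i=0$.}
\end{gathered}
\end{equation}
Indeed, if the $z_0$-smooth part of $y$ is at most $z_0$, take it as $b$, with $i=0$. Otherwise multiply the prime factors of $y$ in increasing order until the product $b$ first exceeds $z_0$, and choose $i$ so that the last prime lies in $(z_i,z_{i-1}]$. If $m=xy$ and $\log x\le T_*+1$, then $xb\le Q$ and $m\in\cC(xb,\cP_i)$.

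Define
\[
\sigma_i=\frac1{10\log z_{i-1}},\qquad h_i(q)=\psi(q)^2\prod_{p^\nu\|q,\ p\le z_{i-1}}p^{\nu\sigma_i},\qquad\omega_i=2^ie^{-2^i/20}.
\]
Then $\sum_i\omega_i\ll1$, and $\sum_p(h_i(p)-1)/p\ll1$ uniformly in $i$. If $b$ is as in \eqref{5.2}, then $b^{\sigma_i}\gg e^{2^i/20}$. Hence, for $q=xb$,
\begin{equation}\label{5.3}
\psi(q)\,\PP(\cC(q,\cP_i))\ll\frac{2^i\psi(q)^2}{q\log N}\ll\frac{\omega_i}{\log N}\cdot\frac{\psi(q)^2b^{\sigma_i}}q .
\end{equation}

Suppose that $(h,\lambda,y)$ is either $(1,\rho,N^2)$ or $(h_i,\rho/2,z_{i-1})$. On the circle $|\zeta|=\lambda$, the Euler product of $\sum h(b)\zeta^{\Omega(b)}/b$ over $y$-smooth $b$ converges absolutely and is $O((\log y)^{\mathrm{Re}\,\zeta})$. Cauchy's formula gives, for all $j\ge0$,
\begin{equation}\label{5.4}
\sum_{\substack{b\ y\text{-smooth}\\ \Omega(b)=j}}\frac{h(b)}b\ll\frac{\lambda^{-j}(\log y)^\lambda}{\sqrt{\log\log3y}}\ll\frac{\lambda^{-j}(\log N)^\lambda}{\sqrt L}.
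\end{equation}

The first consequence is a Hardy--Ramanujan inequality for $kn-1$.

\begin{lemma}\label{L9}
For $k\le(\log N)^{1/10}$ and $Y>0$,
\[
\PP_N\big(2^{\Omega(kn-1)}>Y\big)\ll\frac k{\varphi(k)K}\Big(\frac ZY\Big)^\theta+(\log N)^{-5}.
\]
\end{lemma}

\begin{proof}
The probability that $f^2\mid kn-1$ for some $f>(\log N)^5$ is $O((\log N)^{-5})$. For the remaining $m=kn-1\le X:=3kN$ we have $\sum_{p\mid m,\,p>k^2}\log p\ge\frac12\log N$. Write $m=ap$ and sum over $p$ first, using the Brun--Titchmarsh inequality modulo $k$. The number of these $m$ with $2^{\Omega(m)}>Y$ is
\[
\ll\frac X{\varphi(k)\log N}\sum_{\substack{a\le X\\ 2^{\Omega(a)}>Y/2}}\frac1a\ll\frac X{\varphi(k)}\cdot\frac{(\log N)^{\rho-1}}{Y^\theta\sqrt L},
\]
by \eqref{5.4} with $\lambda=\rho$. Now apply \eqref{5.1}.
\end{proof}

\begin{lemma}\label{L10}
Let $1\le t\le T_*$ be an integer and $Y\ge1$. There is an admissible function $F_{t,Y}$ with $\|F_{t,Y}\|\ll Y^{1-\theta}Z^\theta/(tK)$ such that
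\[
\#\{x\mid m:\ \fl{\log x}=t\}\le F_{t,Y}(m)
\]
for every positive integer $m$ with $2^{\Omega(m)}\le Y$.
\end{lemma}

\begin{proof}
Let $F_{t,Y}$ be the sum of $\one_{\cC(xb,\cP_i)}$ over all triples $(x,i,b)$ for which $\fl{\log x}=t$ and $2^{\Omega(xb)}\le Y$, where $b\le z_{-1}$ is $z_{i-1}$-smooth and $b>z_0$ unless $i=0$. This function is admissible, and it is a majorant by \eqref{5.2}.

Put $\lambda=\rho/2=2^{\theta-1}<1$. We use \eqref{5.3} and sum \eqref{5.4} over $j\le\log_2Y-\Omega(x)$. This gives
\[
\|F_{t,Y}\|\ll\frac{Y^{1-\theta}(\log N)^{\lambda-1}}{\sqrt L}\sum_{\fl{\log x}=t}\frac{\lambda^{\Omega(x)}\psi(x)^2}x .
\]
The standard upper bound for sums of nonnegative multiplicative functions \cite[Theorem 01]{HT} gives $\sum_{x\le X}\lambda^{\Omega(x)}\psi(x)^2\ll X(\log X)^{\lambda-1}$. So the last sum is $\ll t^{\lambda-1}\le(\log N)^\lambda/t$, and \eqref{5.1} finishes the proof.
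\end{proof}

\begin{lemma}\label{L11}
There are admissible functions $G_t$, $0\le t\le T_*$, with $\sum_t\|G_t\|\ll(\log N)/K$, such that $G_t(m)\ge1$ whenever the positive integer $m$ has a divisor $x$ with $\fl{\log x}=t$.
\end{lemma}

\begin{proof}
Let $G_t$ be the sum of $\one_{\cC(q,\cP_i)}$ over the pairs $(q,i)$ for which $q\le Q$ has such a divisor and, unless $i=0$, the $z_{i-1}$-smooth part of $q$ exceeds $z_0$. The required lower bound for $G_t(m)$ follows from \eqref{5.2}. With $\ell=\ell_{T_*+1}$ we find as in \eqref{5.3} that
\[
\sum_t\|G_t\|\ll\frac1{\log N}\sum_i\omega_i\sum_{q\le N}\frac{\ell(q)h_i(q)}q .
\]
Write $h_i=1*\tilde h_i$. Then $\tilde h_i$ is multiplicative and nonnegative, with $\tilde h_i(p)=h_i(p)-1$ and $\tilde h_i(p^\nu)\ll e^{\nu/10}$. Thus $\sum_f\tilde h_i(f)\tau(f)/f\ll1$. By \eqref{4.2} the inner sum is $\ll\sum_{a\le N}\ell(a)/a$.

The $N$-smooth part of $m$ determines $\ell(m)$, and it equals a given $a\le N$ with probability $\asymp1/(a\log N)$. So $\sum_{a\le N}\ell(a)/a\ll(\log N)\,\E\ell\ll(\log N)^2/K$ by \eqref{4.1}.
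\end{proof}

\section{The upper bound for the number of vertices}\label{S6}

Fix an integer $s_*\ge s_0$ and a number $R\ge1$. Let $T_i=\lceil2^{-i}T_*\rceil$, where now $i$ runs over the $O(L)$ integers $i\ge0$ with $T_i\ge L/20$. The intervals $[T_i/2,T_i]$ cover all integers in $[L/20,T_*]$. Put
\[
s_i=s_*+\lceil4\log(i+2)\rceil,\qquad H_{i,s}=\exp(4s^B)K(T_i).
\]
For large $N$ we have $s_i\le S$ for all $i$. Consider the following three conditions on $n$:

(a) inequality \eqref{2.2} holds with $s=s_*$;

(b) for all $i$ and all $s_i\le s\le S$ there is $k_{i,s}\le\exp(2s^B)K(T_i)$ such that $d_{i,s}:=r(k_{i,s}n-1)\in\cD(T_i,s)$, where $r$ is the function attached to $(T_i,s)$;

(c) $2^{\Omega(kn-1)}\le RZ(1+k/K)^2$ for all $k\le(\log N)^{1/10}$.

By Section \ref{S2} and \eqref{4.5}, conditions (a) and (b) fail with probability $O(e^{-s_*/2})$. By Lemma \ref{L9} and the inequality $2\theta>1$, condition (c) fails with probability $O(R^{-\theta})+o(1)$.

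\subsection{The level of a vertex}\label{S6.1}
Assume (a) and (b). Let $(x,y)$ be a vertex of $\Pi_n$ with $x\le y$, of level $k$, and put $t=\fl{\log x}$. By (a) and Lemma \ref{L1}(i), $x\le n-M(n)$, so $t\le T_*$. If $t<L/20$, then $k\le x\le K$. Otherwise $t\in[T_i/2,T_i]$ for some $i$. We claim that, for $s_i\le s\le S$,
\begin{equation}\label{6.1}
k>H_{i,s}\quad\Longrightarrow\quad t\in U(d_{i,s}).
\end{equation}
Indeed, if $t\notin U(d_{i,s})$, then $k_{i,s}n-1=x'y'$ with $xe^{-s^B-1}\le x'\le x$. Hence $y'\le\exp(3s^B+1)K(T_i)\,n/x$. When $k>H_{i,s}$ this is less than $y$, contrary to Lemma \ref{L1}(i).

The set $U(d_{i,S})$ is empty, because $2^{-2^S}T_i<1$. Therefore $k\le H_{i,S}\le(\log N)^{\delta+o(1)}$. Since $s_*$ is arbitrary, this proves the last assertion of Theorem \ref{T2}. It also shows that (c) applies to the level of every vertex.

\subsection{The contribution of the low levels}\label{S6.2}
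Since $K(T_i)\ll2^{-i\delta}K$ and $s_i-s_*\ll\log(i+2)$, there is $C_*=C_*(s_*)\ge1$ such that $H_{i,s_i}\le C_*K$ for all $i$. Put $Y=RZ(1+C_*)^2$. Under (c), the number of vertices of level at most $C_*K$ does not exceed
\[
\sum_{k\le C_*K}\min\big(2^{\Omega(kn-1)},Y\big).
\]
Integrating the bound of Lemma \ref{L9} from $0$ to $Y$, we see that this sum has expectation $O(C_*Y^{1-\theta}Z^\theta)=O_{s_*,R}(Z)$.

\subsection{The contribution of the high levels}\label{S6.3}
Assume (a), (b) and (c). Every remaining vertex with $x\le y$ satisfies
\[
t\in[T_i/2,T_i],\qquad H_{i,s}<k\le H_{i,s+1}
\]
for some $i$ and some $s_i\le s<S$. Fix $i$ and $s$, and put $H=H_{i,s+1}$ and $Y=4RZ\exp(8(s+1)^B)$.

Let $G_t'$ be the indicator of the event that $r(m)\in\cD(T_i,s)$ and $t\in U(r(m))$. It is admissible, and Lemma \ref{L8} gives
\[
\sum_t\|G'_t\|\ll2^{-2^s}T_i/K(T_i).
\]
We have $k\ne k_{i,s}$, and $2^{\Omega(kn-1)}\le Y$ by (c). So by \eqref{6.1} and Lemma \ref{L10}, the number of vertices under consideration is at most
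\[
\sum_{T_i/2\le t\le T_i}\ \sum_{\substack{k,k'\le H\\ k\ne k'}}F_{t,Y}(kn-1)\,G'_t(k'n-1).
\]
By Lemma \ref{L5}, apart from an error $O(N^{-\eta/3})$, the expectation of this sum is
\[
\ll H^2\cdot\frac{Y^{1-\theta}Z^\theta}{T_iK}\cdot\frac{2^{-2^s}T_i}{K(T_i)}\ll RZ\exp\big(16(s+1)^B\big)\,2^{-2^s}.
\]
For a given $s$, at most $e^{s/4}$ indices $i$ satisfy $s_i\le s$. The sum over all $i$ and $s$ is therefore $O(RZ)$.

Given $\eps>0$, choose $s_*$ and $R$ so that (a), (b) and (c) hold with probability at least $1-\eps$. Subsections \ref{S6.2} and \ref{S6.3} and Markov's inequality give $v^*(n)\le C(\eps)Z$ with probability at least $1-2\eps$. By \eqref{2.1}, this proves the upper bound in Theorem \ref{T2}.

\section{The lower bounds for the number of vertices}\label{S7}

Suppose that, for each positive integer $m$, some of its divisors $x\le\sqrt N$ have been \emph{marked}. Let $F_t(m)$ be the number of marked divisors with $\fl{\log x}=t$.

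\begin{lemma}\label{L12}
Assume that every $F_t$ is admissible, with $\|F_t\|\le\Phi$, and let $1\le H\le\log N$. Consider the solutions $(x,y)$ of level $k\le H$ for which $x$ is a marked divisor of $kn-1$. The expected number of them which are not vertices of $\Pi_n$ is
\[
\ll H^2\Phi(\log N)/K+N^{-\eta/3}.
\]
\end{lemma}

\begin{proof}
Take $k'$ and $x'$ from Lemma \ref{L1}(ii), and put $t=\fl{\log x}$ and $j=t-\fl{\log x'}$. Then $j\ge-1$ and $k'\le H_j:=\min(H,4He^{1-j})$. So the number in question is at most
\[
\sum_{j\ge-1}\ \sum_{t}\ \sum_{\substack{k\le H,\ k'\le H_j\\ k\ne k'}}F_t(kn-1)\,G_{t-j}(k'n-1),
\]
where $0\le t\le\frac12\log N$ and $t\ge j$. Apply Lemmas \ref{L5} and \ref{L11}, and note that $\sum_jH_j^{1/2}\ll H^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Mark all divisors $x\le\sqrt N$. Then $F_t=\sum_x\one_{\cC(x,\emptyset)}$, and we can take $\Phi\ll1$. Let $H=\gamma K$ with $\gamma>0$ fixed. The expected number of marked solutions of level at most $H$ is
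\[
\gg\sum_{k\le H}\ \sum_{\substack{x\le\sqrt N\\ (x,k)=1}}\frac1x\gg\sum_{k\le H}\frac{\varphi(k)}k\log N\gg H\log N.
\]
By Lemma \ref{L12}, the expected number of those which are not vertices is $O(\gamma H\log N)$. For a small absolute $\gamma$ we get $\E_Nv^*(n)\gg K\log N$. The theorem follows from \eqref{2.1} and $V(3N)\gg\E_Nv(n)$. \qed

\subsection{The lower bound in Theorem \ref{T2}}
Here the vertices will come from a single number $kn-1$ with many prime factors. Fix a large $s$, and define $r$ using $z=N^{\eta/s}$. Let $j=\rho L+O(\log L)$ be an integer to be chosen. Let $\cA$ be the set of products $a\le N^{1/4}$ of exactly $j$ distinct primes from $(e^s,\sqrt z\,]$ such that $\sum_{p\mid a}1/p\le\frac12e^{-s/2}$. Put
\[
\cD=\{ap:\ a\in\cA,\ \sqrt z<p\le z\},\qquad P=\PP(r(m)\in\cD).
\]

To estimate $P$, let $\Lambda=\sum_{e^s<p\le\sqrt z}1/p=L+O_s(1)$. Choose $j$ primes independently in this range, giving $p$ the probability $1/(p\Lambda)$. Two of them coincide with probability $O(e^{-s})$. The sum of their reciprocals has mean $O(e^{-s})$, and the sum of their logarithms has mean $O((\log N)/s)$. So their product is in $\cA$ with probability at least $\frac12$, which means that $\sum_{a\in\cA}1/a\asymp\Lambda^j/j!$.

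For $d\in\cD$ we have $\PP(r(m)=d)\asymp_s1/(d\log N)$. Since $j=\rho\Lambda+O(\sqrt\Lambda)$, Stirling's formula and \eqref{5.1} give
\[
P\asymp_s\frac{\Lambda^j}{j!\log N}\asymp_s\frac{\rho^{-j}(\log N)^{\rho-1}}{\sqrt L}=\frac1K\Big(\frac Z{2^j}\Big)^\theta .
\]
Let $H=\gamma K$, where $\gamma>0$ will depend only on $s$. By the last estimate we can choose $j$ with
\[
2^j\asymp_s\gamma^\kappa Z,\qquad e^s\le HP\ll_s1.
\]
This $j$ has the required form for large $N$. By Lemma \ref{L6}, with probability $1-O(e^{-s/2})$ there is $k\le H$ with $r(kn-1)\in\cD$.

When $r(m)=ap\in\cD$, mark the $2^j$ divisors $a'p$ with $a'\mid a$. For other $m$ mark nothing. The functions $F_t$ are admissible. For fixed $a'$ and $t$, the sum of $1/p$ over the primes $p>\sqrt z$ with $\fl{\log a'p}=t$ is $O(1/\log z)$. Hence $\|F_t\|\ll_s2^jP/\log N$.

By Lemma \ref{L12}, the expected number of marked solutions of level at most $H$ which are not vertices is
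\[
\ll_s2^jH^2P/K\ll_s\gamma2^j.
\]
Choose $\gamma$ so small that this expectation is at most $e^{-s}2^{j-1}$. With probability $1-O(e^{-s/2})$ there are then at least $2^j$ marked solutions, of which at most $2^{j-1}$ fail to be vertices. Thus $v^*(n)\ge2^{j-1}\gg_sZ$. Since $s$ is arbitrary, the proof of Theorem \ref{T2} is complete. \qed

\section{Appendix. Proof of Lemma \ref{L2}}

Write $\ee(x)=e^{2\pi ix}$, and let $\overline m$ denote the inverse of $m$ modulo the denominator of the fraction in which it appears.

\begin{lemma}[Duke, Friedlander and Iwaniec \cite{DFI}]\label{L13}
Let $a\ne0$ be an integer, and let $\alpha$, $\beta$ be complex sequences supported on $[M_1/2,M_1]$ and $[M_2/2,M_2]$. For every $\eps>0$,
\[
\sum_{(m,q)=1}\alpha_m\beta_q\,\ee\Big(\frac{a\overline m}q\Big)\ll_\eps\|\alpha\|_2\|\beta\|_2\,(|a|+M_1M_2)^{3/8}(M_1+M_2)^{11/48+\eps}.
\]
\end{lemma}

Any power saving would suffice here, so we do not need later improvements such as \cite{BC}. The passage from Lemma \ref{L13} to Lemma \ref{L2} follows the treatment of determinant equations in \cite{DFI0} and \cite[Corollary 1]{BC}. The constants in the terms $O(\eta)$ below are absolute.

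\subsection{Removing common factors}
Let $D'=fkk'|k-k'|$. Write $q=q_0q_1$, where $q_0$ is composed of primes dividing $D'$ and $(q_1,D')=1$. Similarly write $q'=q_0'q_1'$. There are $N^{o(1)}$ possible values of $q_0$ and $q_0'$.

The terms with a given $q_0$ contribute at most $N^{o(1)}/q_0$. Under $\PP_N$ this follows from the divisor bound and $\PP_N(q_0\mid kn-1)\ll1/q_0$. Under $\PP$ it follows because each probability is at most $|k-k'|/(qq')$. The same holds for $q_0'$, so we may assume that $q_0,q_0'\le N^{21\eta}$.

Fix $q_0$ and $q_0'$, and merge the conditions $q_0\mid kn-1$ and $q_0'\mid k'n-1$ with $n\equiv b\pmod f$. If they are compatible, they define one class modulo $[f,q_0,q_0']$. After renaming, it is enough to prove the bound $N^{-1/96+O(\eta)}$ when $f\le N^{45\eta}$ and $q,q'$ are coprime to $fkk'(k-k')$. We may also assume $(q,q')=1$, since otherwise the event is empty, and restrict to dyadic ranges $q\asymp Q_1$, $q'\asymp Q_2$.

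\subsection{Poisson summation and reciprocity}
The three conditions now define a single class $\nu$ modulo $fqq'$. Up to an error $O(N^{-10})$, the difference of its two probabilities is
\[
\frac1{fqq'}\sum_{h\ne0}\widehat W\Big(\frac{hN}{fqq'}\Big)\ee\Big(\frac{h\nu}{fqq'}\Big).
\]
The terms with $|h|>fQ_1Q_2N^{\eta-1}$ are negligible. So we may assume $|h|\ll N^{48\eta}$ and $Q_1Q_2\ge N^{1-46\eta}$. Modulo $1$ we have
\[
\frac\nu{fqq'}\equiv\frac{b\,\overline{qq'}}f+\frac{\overline{kfq'}}q+\frac{\overline{k'fq}}{q'},\qquad
\frac{\overline{k'fq}}{q'}+\frac{\overline{k'fq'}}q+\frac{\overline{qq'}}{k'f}\equiv\frac1{k'fqq'},
\]
and therefore
\[
\frac\nu{fqq'}\equiv\frac{(k'-k)\,\overline{kk'fq'}}q+\frac{b\,\overline{qq'}}f-\frac{\overline{qq'}}{k'f}+\frac1{k'fqq'} .
\]
Omitting the last term costs $O(N^{-1+O(\eta)})$ in total. The two middle terms become constant once the classes of $q$ and $q'$ modulo $k'f$ are fixed.

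\subsection{Separating the variables}
We have
\[
\frac1{fqq'}\widehat W\Big(\frac{hN}{fqq'}\Big)=\frac1{fq}\int W(q'\xi)\,\ee\Big(-\frac{hN\xi}{fq}\Big)\,d\xi,
\]
where $\xi$ is confined to an interval of length $O(1/Q_2)$. For fixed $h$, $\xi$ and residue classes, apply Lemma \ref{L13} with $m=kk'fq'$ and $a=h(k'-k)\ne0$. Both $M_1$ and $M_2$ are at most $N^{1/2+O(\eta)}$. Summing over $h$ and the residue classes, we obtain the bound
\[
N^{O(\eta)}(Q_1Q_2)^{-1/2}N^{3/8+11/96}\ll N^{-1/96+O(\eta)}.
\]
For a sufficiently small absolute $\eta$ this proves Lemma \ref{L2}. \qed

\end{document}
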